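\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\aver}[1]{\langle {#1} \rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eproof}{{\hfill \rule{0.5em}{0.5em}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vh}{\widehat{\mathcal V}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{tr}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\sbar}{\bar{s}}
\newcommand{\tb}{\bar{t}}

\title{Modular invariance of Temperley--Lieb characters \\ from the Hopf link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give short proofs of two results of Ikhlef on face models built from a fusion category: the decomposition of the space of states into simple Temperley--Lieb (TL) modules, and the modular transformation of the irreducible affine TL characters at loop weight $2\cos(\pi/h)$. The multiplicities in the first result follow from a three-term recursion. For the second, we construct the simple modules by winding diagrams around a pole. Up to signs and a sine transform, a character is then the Kauffman bracket of loops drawn on the torus which separates the two components of a Hopf link. The modular transformation is the rotation which exchanges these components. The proofs use neither $F$-symbols nor the composition series of standard modules at roots of unity.
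\end{abstract}

\section{Introduction}
\label{sec:intro}

Many solvable lattice models, among them the critical RSOS and ADE models \cite{ABF84,Pasquier87}, have transfer matrices built from the Temperley--Lieb (TL) algebra \cite{TL71}. Their partition functions on the torus are sums of traces over modules of the affine TL category \cite{GL98}. Two questions then arise: which simple modules occur, and how do their traces change when the two directions of the torus are exchanged?
\medskip

Ikhlef \cite{Ikhlef26} addressed both questions for face models associated to a fusion category, extending his work with Morin-Duchesne \cite{IMD26}. He decomposed the spaces of states into simple modules. For the loop weight $\beta=2\cos(\pi/h)$, he then derived the transformation law
\begin{equation} \label{eq:intro}
  \chi_{s,\sbar}(\mu) = \sum_{t,\tb=1}^{h-1} (-1)^{(s+\sbar)(t+\tb)}\, S_{st}\, S_{\sbar\tb}\; \chi_{t,\tb}(\wt\mu) \,,
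  \qquad S_{st}=\sqrt{\frac 2h}\,\sin\frac{\pi st}{h} \,,
\end{equation}
for the irreducible characters, where $\mu$ is a diagram of arbitrary finite size and $\wt\mu$ is its image under a quarter turn. His argument relies on the dimensions of the simple modules at roots of unity, and on a decomposition of the twisted $A_n$ models which is checked by computer algebra in a number of cases. Laws of the same type were obtained earlier by Pasquier and Saleur \cite{PS90} and by Kasatani and Pasquier \cite[App.~E]{KP06}, through the traces of the six-vertex model. On that route, an irreducible character has first to be written as an alternating sum of six-vertex traces. This step needs either the quantum group at roots of unity or the structure theorem of Graham and Lehrer \cite{GL98}.
\medskip

In this paper, we prove the decomposition (Theorem~1) and the transformation law (Theorem~2) starting from the definitions. Beyond the diagram calculus and the path representation which defines the models, the only result that we import is the isotopy invariance of the Kauffman bracket \cite{Kauffman87}. The proof of \eqref{eq:intro} has two steps. First, the simple module with labels $(s,\sbar)$ is realised on the paths from $s$ to $\sbar$ in the graph $A_{h-1}$, by placing a pole of $s-1$ strands inside the cylinder. Second, the bracket of a link made of $\mu$ and a cabled Hopf link is expressed in terms of these characters. A rotation of this link gives \eqref{eq:intro}. No twisted model and no alternating sum of standard modules is needed.
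\medskip

Most of the tools are classical. Lowest-weight decompositions of unitary annular modules go back to Jones and Reznikoff \cite{Jones01,JR06}, and are also the basis of the seed-state method of \cite{IMD26,Ikhlef26}. Seed states in a path space are Ocneanu's essential paths \cite{Ocneanu99,Trinchero10}, and the vector \eqref{eq:w} with which we count them comes from the expansion of the Jones--Wenzl projector \cite{Wenzl87,FK97}. Our proof of Theorem~1 is a short assembly of these ideas. Poles and the commuting loops around them are familiar from affine braid groups \cite{OR04,HMR07}. The relation between the $S$-matrix, the Hopf link and the exchange of two solid tori is due to Witten \cite{Witten89}; see \cite{Lickorish97} for its skein version. Our contribution is to combine these last two ideas into a direct proof of \eqref{eq:intro}, which does not require the construction of a topological field theory. Three standard facts, Properties~1--3, are proved in Appendix~\ref{app:TL}.

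\section{Face models and their Temperley--Lieb modules}
\label{sec:models}

\subsection{Definitions}
\label{sec:def}

\paragraph{Diagrams.}
Let $\TL(N',N)$ and $\TL^a(N',N)$ be the spans of the non-crossing diagrams with $N$ bottom nodes and $N'$ top nodes, drawn respectively on a rectangle and on a vertical cylinder. Diagrams act upwards, and each contractible loop has weight $\beta$. We write $\TL(N)=\TL(N,N)$, and likewise for $\TL^a$. The \textit{seam} of the cylinder is a vertical line between the last node and the first one. A \textit{cap} is an arc joining two bottom nodes. The diagram $c_j$ has a single cap, between the nodes $j$ and $j+1$, and $c_0$ has a single cap, across the seam. We denote by $\dag$ the antilinear top-bottom reflection, and we set $e_j=c_j^\dag c_j$. The unit shift of the cylinder is $\Omega$, and $f=c_1c_0^\dag\in\TL^a(0)$ is the non-contractible loop.

A diagram with a cap is of the form $\lambda\,c_j$. A diagram without caps has $N'\geq N$. If moreover $N'=N$, it is the identity on the rectangle, and a power of $\Omega$ (of $f$, if $N=0$) on the cylinder.

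\paragraph{Simple modules.}
A module $A$ is a sequence of finite-dimensional spaces $A(N)$, on which the diagrams act compatibly with their composition. Let $\E_A(N)\subseteq A(N)$ be the subspace annihilated by all the diagrams with a cap, that is, the common kernel of the $c_j$. On the cylinder, it is stable under $\Omega$. For a $\TL$ module, a \textit{seed} of type $k$ is a nonzero vector $\xi\in\E_A(2k)$. For a $\TL^a$ module, such a vector is a seed of type $(k,z)$ if
\begin{equation}
  \Omega\,\xi=z\,\xi \quad (k>0) \,, \qquad f\,\xi=(z+z^{-1})\,\xi \quad (k=0) \,.
\end{equation}
The standard modules $W_k$ and $W_{k,z}$ are the modules generated by one such seed, with no further relation. They are one-dimensional at size $2k$, so that all their proper submodules vanish at this size. Hence each of them has a unique simple quotient, denoted $I_k$ or $I_{k,z}$. In particular, \textit{a simple module is determined by the type of any seed that it contains}. For negative labels, the convention is $I_{-k,z}=I_{k,1/z}$.

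\paragraph{Spaces of states.}
A face model of \cite{Ikhlef26} is specified by a self-dual simple object $a$ of a unitary, multiplicity-free fusion category. We only need the fusion matrix $G$ of $a$, which is symmetric with entries $0$ or $1$, and the vector $d$ of quantum dimensions, which is positive and satisfies $Gd=\beta d$. For fixed boundary conditions, the space $\V_{bc}(N)$ has an orthonormal basis of paths $[x_0,\dots,x_N]$ from $x_0=b$ to $x_N=c$ on the graph of $G$. It carries the usual path representation of $\TL$, where
\begin{equation} \label{eq:cj}
  c_j\,[x_0,\dots,x_N] = \delta_{x_{j-1},x_{j+1}}\sqrt{\frac{d(x_j)}{d(x_{j-1})}}\;
  [x_0,\dots,x_{j-1},x_{j+2},\dots,x_N] \,,
\end{equation}
and $c_j^\dag$ is the adjoint operator. (The basis of \cite{Ikhlef26} differs by a factor $\beta^{N/4}$.) Thus the inner product is \textit{invariant}: $\aver{u,\lambda v}=\aver{\lambda^\dag u,v}$.

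For twisted periodic boundary conditions, labelled by a simple object $m$ and an automorphism $K$, the space $\Vh_{m,K}$ is the direct sum of the $\V_{bc}$ such that $c$ occurs in $K(b)\otimes m$. The model extends \eqref{eq:cj} to an action of $\TL^a$ for which the inner product remains invariant. The explicit form of this extension plays no role below.

\subsection{Decomposition over simple modules}
\label{sec:decomp}

Define the polynomials $p_j(X)=U_{j-1}(X/2)$ by
\begin{equation}
  p_0=0 \,, \qquad p_1=1 \,, \qquad p_{j+1}=Xp_j-p_{j-1} \,,
\end{equation}
so that $p_j(2\cos\theta)=\sin j\theta/\sin\theta$. Set $[j]=p_j(\beta)$, and let $h$ be the least positive integer such that $[h]=0$, with $h=\infty$ if there is none. This is the integer in $\beta=2\cos(\pi/h)$ when $\beta$ has this form, and $h=\infty$ when $\beta\geq 2$.
\medskip

\noindent\textbf{Theorem 1.} \textit{The spaces of states decompose as
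\begin{equation} \label{eq:decomp}
  \V_{bc} \equiv \bigoplus_{k=0,\frac12,\dots,\frac h2-1} p_{2k+1}(G)_{bc}\; I_k \,,
  \qquad
  \Vh_{m,K} \equiv \bigoplus_{k=0,\frac12,\dots,\frac h2-1}\ \bigoplus_{j=1}^{\nu_k} I_{k,z_{k,j}} \,.
\end{equation}
Here $\nu_k$ is the dimension of $\E_{\Vh_{m,K}}(2k)$. For $k>0$, the $z_{k,j}$ are the eigenvalues of $\Omega$ on this space, and have modulus one. For $k=0$, the numbers $z_{0,j}+z_{0,j}^{-1}$ are the eigenvalues of $f$, and lie in $[-\beta,\beta]$. In particular, $|z_{0,j}|=1$ if $\beta\leq2$.}
\medskip

The space $\E_{\Vh_{m,K}}(N)$ is the orthogonal complement of the images of the $c_j^\dag$, so it is the space on which $\Omega$ is diagonalised in the algorithm of \cite{Ikhlef26}. The restriction $\beta\leq 2$ in the last sentence is necessary, since $f$ has the eigenvalue $\beta$ in the periodic model.
\medskip

\noindent\textbf{Proof.} By Property~1, a module with an invariant inner product is a direct sum of simple modules, one for each vector in an orthogonal basis of seeds of the spaces $\E(N)$. So we have to count seeds. Write $\E_{bc}=\E_{\V_{bc}}$, and let $\kappa_N$ be the matrix with entries $\dim\E_{bc}(N)$. We have $\kappa_0=\id$ and $\kappa_1=G$.

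For $N\geq1$, let $D\subseteq\V_{bc}(N+1)$ be the common kernel of $c_1,\dots,c_{N-1}$. These operators do not involve the last step of a path, and hence $\dim D=(\kappa_NG)_{bc}$. Since $c_jc_N=c_{N-2}c_j$ for $j\leq N-2$, we have a map
\begin{equation} \label{eq:cN}
  c_N: D\to\E_{bc}(N-1) \,, \qquad \text{with kernel } \E_{bc}(N+1) \,.
\end{equation}
Let $\xi\in\E_{bc}(N-1)$. The vector $c_ic_j^\dag\,\xi$ equals $\beta\xi$ if $i=j$, equals $\xi$ if $|i-j|=1$, and vanishes otherwise. The recursion for $[j]$ then shows that
\begin{equation} \label{eq:w}
  w=\sum_{j=1}^N(-1)^{N-j}\,[j]\;c_j^\dag\,\xi
  \qquad\text{satisfies}\qquad w\in D \,, \quad c_Nw=[N+1]\,\xi \,.
\end{equation}
Thus \eqref{eq:cN} is onto when $N+1<h$, and in this range $\kappa_{N+1}=\kappa_NG-\kappa_{N-1}$. This gives $\kappa_N=p_{N+1}(G)$ for $N\leq h-1$. If $h$ is finite, the non-negative matrix $\kappa_{h-1}$ annihilates the positive vector $d$, because $p_h(G)\,d=[h]\,d=0$. Hence $\kappa_{h-1}=0$. Since $\kappa_{N+1}\leq\kappa_NG$ entrywise, all the later $\kappa_N$ vanish too. This proves the first decomposition.

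In $\Vh_{m,K}$, the space $\E(N)$ is contained in a sum of spaces $\E_{bc}(N)$, so it vanishes for $N\geq h-1$. The operator $\Omega$ is unitary. The operator $f=c_1c_0^\dag$ is self-adjoint, with norm at most $\beta$ because $c_jc_j^\dag=\beta\,\id$. Their eigenvectors give the required basis of seeds.
\eproof

\section{Modular invariance}
\label{sec:modular}

From now on, $h\geq2$ is an integer, and
\begin{equation}
  q^r=e^{i\pi r(h-1)/h} \quad (r\in\Zbb/2) \,, \qquad y=q^{1/2} \,, \qquad \beta=-q-q^{-1}=2\cos\frac\pi h \,.
\end{equation}
The labels $s,\sbar,t,\tb,x$ run over $\{1,\dots,h-1\}$. Following \cite{Ikhlef26}, we set
\begin{equation} \label{eq:I}
  \I_{s,\sbar}=I_{k,(-1)^sq^\ell} \,, \qquad k=\frac{s-\sbar}{2} \,, \qquad \ell=\frac{s+\sbar}{2} \,.
\end{equation}
Note that $\I_{s,\sbar}(N)=0$ unless $N\equiv s+\sbar \pmod 2$.

\subsection{The $A_{h-1}$ model with a pole}
\label{sec:pole}

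\paragraph{Paths and tangles.}
Let $G$ be the adjacency matrix of the graph $A_{h-1}$, with $d(x)=[x]$. An induction on $s$ gives
\begin{equation} \label{eq:psG}
  p_s(G)_{1x}=\delta_{sx} \,.
\end{equation}
By Theorem~1, the module $\V_{1x}$ is therefore generated by the single seed $\xi_x=[1,2,\dots,x]$.

Resolve the two types of crossings as $b_j^{\pm1}=y^{\pm1}\id+y^{\mp1}e_j$. This assigns to each framed tangle in a box an element of $\TL$, which depends only on its isotopy class \cite{Kauffman87,Lickorish97}. For a framed link in $S^3$, the result is a number, the Kauffman bracket, equal to $1$ for the empty link. Let $\Lambda_n\in\TL(n)$ be the tangle made of $n$ vertical strands and one untwisted loop encircling them. By Property~2, it acts on $\V_{1x}(n)$ as the scalar
\begin{equation} \label{eq:g}
  g_x=-q^x-q^{-x}=(-1)^{x+1}\,2\cos\frac{\pi x}{h} \,.
\end{equation}

\paragraph{The pole.}
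Draw a diagram $\lambda\in\TL^a(N',N)$ on a cylinder in space, with its nodes at the front and its seam at the back, and frame its strands tangentially to the cylinder. Along the axis, insert a \textit{pole}, namely an untwisted ribbon of $m$ parallel strands. At both ends, bring the pole to the left of the nodes. We obtain a tangle
\begin{equation}
  \lambda^{(m)}\in\TL(m+N',m+N) \,.
\end{equation}
The map $\lambda\mapsto\lambda^{(m)}$ respects composition, and $\lambda^{(m)}=\id_m\otimes\lambda$ if $\lambda$ avoids the seam. Here $\otimes$ denotes juxtaposition. Moreover, any $\alpha\in\TL(m',m)$ slides along the pole:
\begin{equation} \label{eq:slide}
  (\alpha\otimes\id_{N'})\,\lambda^{(m)}=\lambda^{(m')}\,(\alpha\otimes\id_N) \,.
\end{equation}

Cutting the paths after $m$ steps gives
\begin{equation} \label{eq:cut}
  \V_{1\sbar}(m+N)=\bigoplus_x\V_{1x}(m)\otimes\V_{x\sbar}(N) \,.
\end{equation}
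For $m=s-1$, Theorem~1 and \eqref{eq:psG} show that the common kernel of $c_1,\dots,c_{s-2}$ in this space is
\begin{equation}
  \Pc_{s,\sbar}(N):=\xi_s\otimes\V_{s\sbar}(N) \,.
\end{equation}
By \eqref{eq:slide}, the tangles $\lambda^{(s-1)}$ preserve these kernels. Hence $\Pc_{s,\sbar}$ is a $\TL^a$ module. Its basis consists of the paths $[x_0,\dots,x_N]$ from $s$ to $\sbar$, on which $c_1,\dots,c_{N-1}$ act by \eqref{eq:cj}.

For general $m$, each $\V_{1s}(m)$ has a basis of $(G^m)_{1s}$ vectors $\alpha_i\,\xi_s$, with $\alpha_i\in\TL(m,s-1)$. By \eqref{eq:slide}, the maps $\alpha_i\otimes\id_N$ split \eqref{eq:cut} into copies of the modules $\Pc_{s,\sbar}$. Thus, for $\lambda\in\TL^a(N)$,
\begin{equation} \label{eq:tr.pole}
  \Tr_{\V_{1\sbar}(m+N)}\,\lambda^{(m)}=\sum_s(G^m)_{1s}\;\Tr_{\Pc_{s,\sbar}(N)}\,\lambda \,.
\end{equation}

\paragraph{Identification of the modules.}
We now show that, with $k$ and $\ell$ as in \eqref{eq:I},
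\begin{equation} \label{eq:P=I}
  \Pc_{s,\sbar}\equiv I_{k,-q^\ell} \,.
\end{equation}
For $0\leq j\leq N$, draw $N$ vertical strands on the cylinder, together with a horizontal loop which passes outside the first $j$ strands and inside the others. Resolving the $N$ crossings defines an element $L_j\in\TL^a(N)$. The loop encircles the pole and the first $j$ strands, so that $L_j^{(m)}=\Lambda_{m+j}\otimes\id_{N-j}$. Hence, in $\Pc_{s,\sbar}$,
\begin{equation} \label{eq:Lj}
  L_j\,[x_0,\dots,x_N]=g_{x_j}\,[x_0,\dots,x_N] \,.
\end{equation}
The parity of $x_j$ is that of $s+j$, so by \eqref{eq:g} the eigenvalue $g_{x_j}$ determines $x_j$. Therefore every submodule is spanned by paths. By \eqref{eq:cj}, if it contains one path, it contains all those obtained by removing or inserting a back-and-forth step. Since $A_{h-1}$ is a tree, these moves connect all the paths from $s$ to $\sbar$. Hence $\Pc_{s,\sbar}$ is simple.

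The smallest size at which $\Pc_{s,\sbar}$ is nonzero is $N=2|k|$. There is a single path of this length, which is therefore a seed. If $k=0$, then $f=L_0$ acts on it as $g_s=-q^\ell-q^{-\ell}$, and \eqref{eq:P=I} follows. Suppose that $k\neq0$. When the crossings of $L_0$ or $L_N$ are resolved, any non-uniform choice of smoothings creates a cap, and the two uniform choices give $\Omega^{\pm1}$. Thus, modulo diagrams with a cap,
\begin{equation} \label{eq:L0LN}
  L_0=y^N\Omega+y^{-N}\Omega^{-1} \,, \qquad L_N=y^{-N}\Omega+y^N\Omega^{-1} \,.
\end{equation}
(Exchanging the names of the two crossings $b_j^{\pm1}$ exchanges these two expressions. We fix the convention by \eqref{eq:L0LN}.) The eigenvalue $\omega$ of $\Omega$ on the seed then satisfies
\begin{equation}
  q^{|k|}\omega+q^{-|k|}\omega^{-1}=g_s \,, \qquad q^{-|k|}\omega+q^{|k|}\omega^{-1}=g_{\sbar} \,.
\end{equation}
As a linear system for $(\omega,\omega^{-1})$, this has determinant $q^N-q^{-N}$, which is nonzero because $0<N<h$. Its solution is $\omega=-q^\ell$ for $k>0$, and $\omega=-q^{-\ell}$ for $k<0$. This proves \eqref{eq:P=I}.

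\subsection{Transformation of the characters}
\label{sec:chi}

View $\mu\in\TL(M+N)$ as drawn in a rectangle, with $M$ nodes on each vertical side and $N$ nodes on each horizontal side. Gluing the vertical sides along the seam gives
\begin{equation}
  \lambda_\mu=c_{N+1}\cdots c_{N+M}\;\mu\;(c_0^\dag)^M\in\TL^a(N) \,.
\end{equation}
The character of a module $A$ is $\chi_A(\mu)=\Tr_{A(N)}\,\lambda_\mu$, and $\chi_{s,\sbar}$ denotes that of $\I_{s,\sbar}$. Let $\wt\mu$ be the image of $\mu$ under a clockwise quarter turn, which exchanges $M$ and $N$. The notation $\Omega^N\mu$ means that $\Omega^N$ is inserted in the trace. The matrix $S$ of \eqref{eq:intro} is the discrete sine transform, so it is symmetric and $S^2=\id$.
\medskip

\noindent\textbf{Theorem 2.} \textit{For all $M,N\geq0$ and $\mu\in\TL(M+N)$,
\begin{equation} \label{eq:modular}
  \chi_{s,\sbar}(\mu)=\sum_{t,\tb}\Sc_{(s,\sbar),(t,\tb)}\;\chi_{t,\tb}(\wt\mu) \,,
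  \qquad \chi_{s,\sbar}(\Omega^N\mu)=\theta_{s,\sbar}\;\chi_{s,\sbar}(\mu) \,,
\end{equation}
where
\begin{equation}
  \Sc_{(s,\sbar),(t,\tb)}=(-1)^{(s+\sbar)(t+\tb)}\,S_{st}\,S_{\sbar\tb} \,,
  \qquad \theta_{s,\sbar}=e^{-i\pi(s+\sbar)^2/2}\;e^{-i\pi(s^2-\sbar^2)/(2h)} \,.
\end{equation}
With $\Tc=\mathrm{diag}(\theta_{s,\sbar})$, one has $\Sc^2=(\Sc\Tc)^3=\id$.}
\medskip

By linearity, we may assume in the proof that $\mu$ is a single diagram.

\paragraph{Two sign rules.}
Multiplying each diagram by $-1$ for each crossing of the seam is an automorphism of $\TL^a$. It changes the signs of $\Omega$ and $f$, so it turns $I_{k,z}$ into $I_{k,-z}$, and it multiplies $\lambda_\mu$ by $(-1)^M$. Comparing \eqref{eq:P=I} with \eqref{eq:I}, we get
\begin{equation} \label{eq:sign1}
  \chi_{\Pc_{s,\sbar}}(\mu)=(-1)^{(s+1)M}\,\chi_{s,\sbar}(\mu) \,.
\end{equation}
The left-right reflection $\mu\mapsto\mu^r$ exchanges $\Omega$ and $\Omega^{-1}$, so it turns $I_{k,z}$ into $I_{-k,z}$. It thus sends $\I_{s,\sbar}$ to $\I_{\sbar,s}$, up to a factor $(-1)^{s+\sbar}$ in the parameter $z$. Since both modules vanish at size $N$ unless $s+\sbar\equiv N \pmod 2$, we get
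\begin{equation} \label{eq:sign2}
  \chi_{s,\sbar}(\mu^r)=(-1)^{MN}\,\chi_{\sbar,s}(\mu) \,.
\end{equation}

\paragraph{The Hopf link.}
Write $S^3=\{(u,v)\in\Cbb^2:|u|^2+|v|^2=1\}$. Glue both pairs of opposite sides of $\mu$, and draw the resulting loops on the torus $|u|=|v|$, with horizontal coordinate $\arg u$ and vertical coordinate $\arg v$. Add $m$ vertical circles on a parallel torus just inside ($|u|<|v|$), and $m'$ horizontal circles on a parallel torus just outside. These circles form a cabled Hopf link. Frame every curve tangentially to its torus, and let $H_{m,m'}(\mu)$ be the Kauffman bracket of the whole link.

The maps $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(\bar v,\bar u)$ belong to the connected group $SO(4)$, so they preserve the bracket. Both exchange inside with outside, and vertical with horizontal. On the middle torus, they act as the reflections in the two diagonals of the rectangle. One of these reflections is $\mu\mapsto\wt\mu^{\,r}$, and hence
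\begin{equation} \label{eq:Hopf.sym}
  H_{m,m'}(\mu)=H_{m',m}(\wt\mu^{\,r}) \,.
\end{equation}

On the other hand, the inner circles form a closed pole, and the outer circles encircle both the pole and the cylinder. In other words, the link is the closure of the tangle $(\Lambda_{m+N})^{m'}\lambda_\mu^{(m)}$. By Property~3, the closure of any $\alpha\in\TL(n)$ has bracket $\sum_xd(x)\,\Tr_{\V_{1x}(n)}\,\alpha$. Together with \eqref{eq:g} and \eqref{eq:tr.pole}, this yields
\begin{equation} \label{eq:Hopf.tr}
  H_{m,m'}(\mu)=\sum_{s,x}(G^m)_{1s}\;\chi_{\Pc_{s,x}}(\mu)\;d(x)\,g_x^{m'} \,.
\end{equation}

\paragraph{The transformation $\Sc$.}
Define $H[p,p']$ for polynomials $p,p'$ by bilinearity, with $H[X^m,X^{m'}]=H_{m,m'}$. From \eqref{eq:g} and $p_t(-X)=(-1)^{t+1}p_t(X)$, we have
\begin{equation}
  d(x)\,p_t(g_x)=(-1)^{(x+1)(t+1)}\,S_{xt}/S_{11} \,.
\end{equation}
Insert this in \eqref{eq:Hopf.tr}, and use \eqref{eq:psG} and \eqref{eq:sign1}. Only the terms with $x\equiv s+N \pmod 2$ contribute, so that
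\begin{equation} \label{eq:key}
  S_{11}\,H[p_s,p_t](\mu)=(-1)^{(s+1)(t+1)+(s+1)M+(t+1)N}\,\sum_x\chi_{s,x}(\mu)\,S_{xt} \,.
\end{equation}
By \eqref{eq:Hopf.sym}, the left-hand side is unchanged when $(s,t,M,N,\mu)$ is replaced by $(t,s,N,M,\wt\mu^{\,r})$. So is the sign on the right-hand side. Using \eqref{eq:sign2}, we obtain
\begin{equation}
  \sum_x\chi_{s,x}(\mu)\,S_{xt}=\sum_x\chi_{t,x}(\wt\mu^{\,r})\,S_{xs}
  =(-1)^{MN}\sum_xS_{sx}\,\chi_{x,t}(\wt\mu) \,.
\end{equation}
Since $S^2=\id$, this is equivalent to
\begin{equation} \label{eq:SchiS}
  \chi_{s,\sbar}(\mu)=(-1)^{MN}\sum_{t,\tb}S_{st}\,S_{\sbar\tb}\;\chi_{t,\tb}(\wt\mu) \,.
\end{equation}
The nonzero terms in this sum have $t+\tb\equiv M \pmod 2$. If $s+\sbar\equiv N \pmod 2$, then \eqref{eq:SchiS} is the first identity of \eqref{eq:modular}. Otherwise, the left-hand side vanishes, hence so does the sum, and that identity reads $0=0$.

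\paragraph{The transformation $\Tc$ and the group relations.}
The full turn $\Omega^N$ slides through every diagram. It therefore acts on $I_{k,z}$ as it does on the seed, namely as $z^{2k}$. For $\I_{s,\sbar}$ we have
\begin{equation} \label{eq:z}
  z=(-1)^sq^\ell=e^{-i\pi k}\,e^{-i\pi\ell/h} \,,
\end{equation}
and $z^{2k}=\theta_{s,\sbar}$ because $(s-\sbar)^2\equiv(s+\sbar)^2\pmod4$. This is the second identity of \eqref{eq:modular}.

By \eqref{eq:key}, the characters depend only on the isotopy class of the loops on the torus. Each contractible loop contributes a factor $\beta$, and the remaining loops are parallel copies of one unoriented curve. The modular group acts on such configurations through $PSL_2(\Zbb)$, where the quarter turn $\sigma$ and the Dehn twist $\tau$ induced by $\Omega^N$ satisfy $\sigma^2=(\sigma\tau)^3=1$. Hence $\Sc^2$ and $(\Sc\Tc)^3$ fix the vector of functions $(\chi_{s,\sbar})$.

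It remains to check that these functions are linearly independent. In a non-trivial linear relation, let $|k|$ be the smallest value which occurs. Evaluate the relation at size $2|k|$ on all the powers of $\Omega$, or of $f$ if $k=0$. Only the modules with this value of $|k|$ contribute, each through its seed. By \eqref{eq:z}, the eigenvalues on these seeds are $e^{-i\pi|k|}e^{\mp i\pi\ell/h}$, where $\pm$ is the sign of $k$, or $2\cos(\pi\ell/h)$ if $k=0$. They are pairwise distinct because $0<\ell<h$, so the Vandermonde determinant gives a contradiction. Hence $\Sc^2=(\Sc\Tc)^3=\id$, and Theorem~2 is proved.
\eproof

\section{Conclusion}

The modular transformation of the irreducible TL characters follows from the symmetry \eqref{eq:Hopf.sym} of a link, once the simple modules are realised on paths. This realisation also gives $\dim\I_{s,\sbar}(N)=(G^N)_{s\sbar}$, so that the dimensions of the simple modules are a consequence of the argument, and not an input. Likewise, Theorem~1 needs no dimension formula and no assumption on the spectrum of $G$.
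\medskip

The explicit decomposition of the twisted $A_n$ models, which serves in \cite{Ikhlef26} as an intermediate step towards \eqref{eq:intro}, is neither used nor proved here. We have also not addressed the scaling limits discussed in that paper, or the fusion rules that it proposes for the modules $\I_{s,\sbar}$.

\appendix
\section*{Appendix}

\section{Three standard properties}
\label{app:TL}

Property~1 is the lowest-weight decomposition of \cite{Jones01,JR06}. Property~2 is a textbook skein computation \cite{Lickorish97}, and Property~3 is the formula for the weights of the Markov trace \cite{Jones83}.
\medskip

\noindent\textbf{Property 1.} Let $A$ be a $\TL$ or $\TL^a$ module with an invariant inner product. In each $\E_A(N)$, choose an orthogonal basis of seeds. Each of these seeds generates a simple module, and $A$ is the orthogonal direct sum of these modules.
\medskip

\noindent\textbf{Proof.} By invariance, the orthogonal complement of a submodule is a submodule. The module generated by a seed $\xi\in A(n)$ vanishes at sizes less than $n$, and equals $\Cbb\xi$ at size $n$. Given a submodule of it, either this submodule or its complement contains $\xi$, and is then the whole module. This proves simplicity.

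Let $\xi\in A(n)$ and $\xi'\in A(n')$ be two distinct chosen seeds, with $n\geq n'$. Then $\aver{\lambda'\xi',\lambda\xi}=\aver{\xi',\lambda'^\dag\lambda\,\xi}=0$, because $\lambda'^\dag\lambda\,\xi$ is zero if $n>n'$, and is a multiple of $\xi$ if $n=n'$. So the modules are mutually orthogonal.

Finally, suppose that the complement of their sum is nonzero. At the smallest size $N$ where it is nonzero, its vectors are annihilated by every $c_j$. They then lie in $\E_A(N)$ and are orthogonal to it, which is impossible.
\eproof
\medskip

\noindent\textbf{Property 2.} In the $A_{h-1}$ model, $\Lambda_n$ acts on $\V_{1x}(n)$ as $g_x=-q^x-q^{-x}$.
\medskip

\noindent\textbf{Proof.} We have $\Lambda_0=\beta$ and $\Lambda_n=c_{n+1}\,b_n\cdots b_1\,b_1\cdots b_n\,c_{n+1}^\dag$. The identities
\begin{equation}
  b_1^2=y^{-2}\,\id+(y-y^{-3})\,b_1 \,, \qquad
  b_n\cdots b_2b_1b_2\cdots b_n=b_1\cdots b_{n-1}b_nb_{n-1}\cdots b_1
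\end{equation}
and $c_{n+1}b_nc_{n+1}^\dag=-y^3\,\id$ give
\begin{equation}
  \Lambda_n=q^{-1}\,\id_1\otimes\Lambda_{n-1}+(1-q^2)\;b_1\cdots b_{n-1}\,b_{n-1}\cdots b_1 \,.
\end{equation}
Modulo diagrams with a cap, each $b_j$ equals $y\,\id$. Since $q^{-1}g_n+(1-q^2)q^{n-1}=g_{n+1}$, induction gives $\Lambda_n=g_{n+1}\id$ modulo such diagrams. Hence $\Lambda_{x-1}\,\xi_x=g_x\,\xi_x$. The encircling loop slides past every diagram, and $\xi_x$ generates $\V_{1x}$, which proves the claim.
\eproof
\medskip

\noindent\textbf{Property 3.} In the $A_{h-1}$ model, the closure of $\alpha\in\TL(n)$ has bracket
\begin{equation} \label{eq:Markov}
  \sum_xd(x)\;\Tr_{\V_{1x}(n)}\,\alpha \,.
\end{equation}

\noindent\textbf{Proof.} For $n=0$, this holds because $d(1)=1$. For $n\geq1$, closing the last strand gives $\alpha'=c_n(\alpha\otimes\id_1)c_n^\dag\in\TL(n-1)$. Let $\gamma$ be a path of length $n-1$ ending at $x'$, and let $\gamma x$ denote its extension by one step to a neighbour $x$ of $x'$. By \eqref{eq:cj},
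\begin{equation}
  d(x')\,\aver{\gamma,\alpha'\,\gamma}=\sum_{x:\,G_{x'x}=1}d(x)\,\aver{\gamma x,\alpha\,\gamma x} \,.
\end{equation}
Summing over the paths $\gamma$ which start at $1$, we see that \eqref{eq:Markov} takes the same value for $\alpha$ and $\alpha'$. The result follows by induction on $n$.
\eproof

\end{document}
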